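# Fires on Galton–Watson trees: universal limit laws and the largest fireproof component

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marzouk found the limit laws of the numbers of fireproof and burnt vertices in Bertoin's fire model on a uniform Cayley tree. We extend his theorems, in all three regimes, to every aperiodic critical Galton–Watson tree in the domain of attraction of a stable law of index $\alpha\in(1,2]$. The limit laws are explicit, and they are new for $\alpha<2$. We also find the threshold for a giant fireproof component and the asymptotic size of the largest one. These last results are new even for Cayley trees. There the giant disappears at $p\asymp 1/(\sqrt n\log n)$, and for $p\sim c/\sqrt n$ the largest component has $(16c^{-2}+o(1))\,n\log\log n/\log^2 n$ vertices.

## 1. Introduction

Give each edge $e$ of a finite tree an independent *clock* $U_e$, uniform on $[0,1]$. Independently, declare it *igniting* with probability $p\in(0,1)$, and put $q=1-p$. At time $U_e$, an edge that has not yet burnt becomes fireproof if it is not igniting. Otherwise it starts a fire, which spreads instantly and is stopped only by fireproof edges. A vertex is *fireproof* if all its edges end up fireproof, and *burnt* otherwise.

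For a tree with $n$ vertices and $p=p_n$, let $I_n$ and $B_n=n-I_n$ be the numbers of fireproof and burnt vertices. Let $L_n$ be the size of the largest connected set of fireproof vertices. Let $b_{n,j}$ be the number of vertices burnt by the $j$-th igniting edge in clock order; this is $0$ if that edge has already burnt or does not exist.

### Previous results

Let $Z$ be a standard Gaussian variable. The following are known for uniform Cayley trees.

* If $n^{-1/2}\ll p\ll1$, then $p^2I_n\Rightarrow Z^2$ (Marzouk [9, Theorem 1]).
* If $p\sim cn^{-1/2}$, then $I_n/n\Rightarrow Z^2/(Z^2+c^2)$ (Bertoin [2]). Jointly, the ranked sequence $(b_{n,j}/n)_j$ converges in $\ell^1$ [9, Theorem 3].
* If $n^{-1}\ll p\ll n^{-1/2}$, then $(np)^{-2}B_n\Rightarrow Z^{-2}$, and the rescaled fire sizes converge in $\ell^1$ [9, Theorems 2 and 4].
* If $p\sim n^{-\gamma}$ with $\gamma>1/2$, then $L_n/n\to1$ in probability [2]. If $p\sim n^{-1/2}$ or $n^{-1/2}\ll p\ll 1$, then for every $\eta>0$, with high probability, $n^{-\eta}p^{-2}\le L_n\le\eta p^{-2}$ ([2] and [9, Proposition 4]).

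The cut-tree theorem of Bertoin and Miermont [3] allows the second item to be carried over to Galton–Watson trees of finite variance. Recursive trees behave differently and are treated in [10]. I know of no other extension, and of no better bounds on $L_n$. The proofs of the first and third items use the fact that cutting a Cayley tree leaves independent Cayley trees. This fails for general Galton–Watson trees.

### New results

Let $(\pi_k)$ be an aperiodic offspring law with mean $1$, with $\pi_1<1$, and with generating function $\varphi$. Assume that it lies in the domain of attraction of a stable law of index $\alpha\in(1,2]$. Equivalently,
$$\psi(y)=\varphi(1-y)-1+y$$
is regularly varying at $0$ with index $\alpha$. Define $a_n$, for large real $n$, by $\psi(a_n)=1/n$. Let $T$ be the Galton–Watson tree, and let $T_n$ be $T$ conditioned to have $n$ vertices. From now on $I_n,B_n,L_n,b_{n,j}$ refer to $T_n$.

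For $\mu,c\ge0$ and $\lambda>0$, let $\omega(\mu,c,\lambda)$ be the unique $\omega>0$ such that
$$\alpha\,\omega\int_0^\infty e^{-s}\bigl(\mu^{1/\alpha}+cs+\omega(1-e^{-s})\bigr)^{\alpha-1}ds=\lambda. \tag{1}$$
Let $\gamma_1<\gamma_2<\cdots$ be the points of a rate-one Poisson process on $(0,\infty)$.

**Theorem 1.**

**(i) Subcritical regime.** Suppose $p/a_n\to\infty$. Take a forest of $K$ independent copies of $T$, where $K$ is independent of the trees and $\mathbb P(K=k)=pq^k$ for $k\ge0$. The total variation distance between $I_n$ and the number of fireproof vertices of this forest tends to $0$. If also $p\to0$, then
$$\psi(p)I_n\Rightarrow Y_\alpha,\qquad \mathbb E e^{-\lambda Y_\alpha}=\frac1{1+\omega(0,1,\lambda)}.$$

**(ii) Critical regime.** Suppose $p/a_n\to c\in(0,\infty)$. Then $(b_{n,j}/n)_j$ converges in law in $\ell^1$ to a sequence $(\beta_j)$, defined in Section 6, whose law depends only on $\alpha$ and $c$. Hence $I_n/n\Rightarrow D_\alpha(c):=1-\sum_j\beta_j$. The laws of the $D_\alpha(c)$ are characterised by
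$$\int_0^\infty e^{-\mu x}\,\mathbb E\Bigl[1-e^{-\lambda xD_\alpha(cx^{1/\alpha})}\Bigr]\frac{x^{-1-1/\alpha}\,dx}{\alpha\Gamma(1-1/\alpha)}=\omega(\mu,c,\lambda). \tag{2}$$

**(iii) Supercritical regime.** Suppose $np\to\infty$ and $p/a_n\to0$. Define $\varepsilon_n$ by $\psi(\varepsilon_n)/\varepsilon_n=1/(np)$. Then, in $\ell^1$,
$$\bigl(\psi(\varepsilon_n)b_{n,j}\bigr)_j\Rightarrow\bigl(\gamma_j^{-\alpha/(\alpha-1)}W_j\bigr)_j .$$
The $W_j$ are i.i.d. and independent of $(\gamma_j)$, with $\mathbb Ee^{-(y+y^\alpha)W_1}=(1+\alpha y^{\alpha-1})^{-1}$ for $y\ge0$. Moreover,
$$\mathbb E e^{-\lambda\psi(\varepsilon_n)B_n}\to\exp\Bigl(-\frac{\alpha}{\alpha-1}\lambda^{1-1/\alpha}\Bigr).$$

If the variance $\sigma^2$ is finite, then $\psi(y)\sim\sigma^2y^2/2$ and $\omega(0,1,\lambda)=\sqrt{1+\lambda}-1$. Parts (i) and (iii) become
$$\sigma^2p^2I_n\Rightarrow Z^2\qquad\text{and}\qquad(\sigma np)^{-2}B_n\Rightarrow Z^{-2}.$$
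Cayley trees correspond to the Poisson law, with $\sigma=1$.

**Theorem 2.** Suppose $p\to0$, and put $\rho_*=(\alpha-1)p\log(1/p)$.

**(i)** If $p\ll a_n/\log n$, then $L_n/n\to1$ in probability.

**(ii)** If $p\gg a_n/\log n$, then
$$\frac{\psi(\rho_*)\,L_n}{\log\bigl(\rho_*/\max(p,a_n)\bigr)}\longrightarrow\alpha\quad\text{in probability}.$$
In particular $L_n/n\to0$ in probability.

So there is a second phase transition. For $a_n/\log n\ll p\ll a_n$, almost all vertices are fireproof, yet there is no giant fireproof component. We do not study the window $p\asymp a_n/\log n$ itself.

For Cayley trees with $p\to0$ and $\liminf p\sqrt n>0$, the previous bounds $n^{-\eta}p^{-2}\le L_n\le \eta p^{-2}$ are replaced by
$$L_n=(4+o_{\mathbb P}(1))\,\frac{\log\log(1/p)}{p^2\log^2(1/p)}.$$

The main new tool is Proposition 5. After a change of time, the generating functions of the model satisfy a linear differential system that does not depend on the offspring law.

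## 2. Preliminaries

The letter $C$ denotes a positive constant that may change from line to line, and "whp" means with probability tending to $1$. We write $(n)_j=n(n-1)\cdots(n-j+1)$, and $T^v$ for the subtree formed by a vertex $v$ and its descendants.

The function $\psi$ is convex, $\psi'$ is concave and increasing, and $\psi(0)=\psi'(0)=0$. Hence $\psi'(y)\ge y/C$ and $\psi(y)\ge y^2/C$. By the monotone density theorem, $\psi'(y)\sim\alpha\psi(y)/y$ as $y\to0$. For this theorem and Potter's bounds, see [4].

Let $S_n$ be a sum of $n$ independent offspring variables. We use three standard facts.

**(F1) Cycle lemma** [11, §6.1]. Let a sequence of $n$ nonnegative integers have sum $n-1$. Then exactly one of its $n$ cyclic shifts is the depth-first outdegree sequence of a plane tree. Also, $K$ independent copies of $T$ have total size $n$ with probability $\frac Kn\mathbb P(S_n=n-K)$.

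**(F2) Local limit theorem** (see [8]). We have $\sup_j\mathbb P(S_n=j)=O(a_n)$. If $j=o(1/a_n)$, then $\mathbb P(S_n=n+j)\sim a_n/(\alpha\Gamma(1-1/\alpha))$. Consequently
$$\mathbb P(|T|=n)\sim\frac{a_n}{\alpha\Gamma(1-1/\alpha)\,n},\qquad\mathbb P(|T|\ge n)\asymp a_n.$$

**(F3) Duquesne's theorem** [5, 8]. The depth-first height process of $T_n$, with time divided by $n$ and heights divided by $na_n$, converges in law for the uniform topology. The limit is the continuous excursion coding the $\alpha$-stable tree. In particular, the rescaled subtree spanned by the root and finitely many uniform vertices converges in law. The mass measure of the stable tree has no atoms and is carried by the leaves [6].

### Clusters

The *$t$-clusters* are the components left after deleting the edges with $U_e<t$. Let $\mathcal C_e$ be the $U_e$-cluster containing $e$. By induction over the clocks, each cluster is either entirely burnt, or untouched and bounded by fireproof edges. Therefore
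$$\{\text{vertices burnt by time }t\}=\bigcup_{e\text{ igniting},\ U_e\le t}\mathcal C_e. \tag{3}$$
In particular, a fireproof vertex remains fireproof when the dynamics is run on a subtree containing it.

### Patterns

A *pattern* $P$ is a plane tree with $r\ge1$ ordinary vertices and $K\ge0$ further leaves, called *holes*. Its weight $\pi(P)$ is the product of $\pi_{\mathrm{outdeg}(v)}$ over the ordinary vertices. The pattern *occurs* at $v$ if the subtree at $v$ is obtained by filling the holes with trees. Occurrences are *disjoint* if their sets of ordinary vertices are disjoint. The next count is a standard use of the cycle lemma, as for fringe subtrees in [7].

**Lemma 3.** Let $P_1,\dots,P_j$ have $r<n$ ordinary vertices and $K$ holes in total. The expected number of $j$-tuples of disjoint occurrences of $P_1,\dots,P_j$ in $T_n$ is
$$n\,(n-r+j-1)_{j-1}\,\frac{\mathbb P(S_{n-r}=n-r+j-1-K)}{\mathbb P(S_n=n-1)}\prod_i\pi(P_i).$$
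A single pattern with $r\le n/2$ occurs at most $Cn\pi(P)$ times in expectation. It occurs at the root with probability at most $CK\pi(P)$.

*Proof.* Contract the ordinary vertices of each occurrence to one distinguished vertex. This gives a plane tree with $n'=n-r+j$ vertices, of which $j$ are labelled and have prescribed outdegrees. The operation is a bijection. By (F1), the total weight of the undistinguished vertices, summed over such trees, is $\frac{(n')_j}{n'}\mathbb P(S_{n-r}=n'-1-K)$. Multiply by $\prod_i\pi(P_i)$ and divide by $\mathbb P(|T|=n)$.

The probability of an occurrence at the root is $\pi(P)\frac K{n-r}\mathbb P(S_{n-r}=n-r-K)/\mathbb P(|T|=n)$. Both bounds now follow from (F2). ∎

View the $t$-cluster of the root of $T$ as a pattern, with $r_t$ ordinary vertices and one hole for each of the $K_t$ deleted edges leaving it. For $u,v\in(0,1]$, put
$$f=\mathbb E[u^{r_t}v^{K_t}],\qquad y=1-(1-t)f-tv .$$
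Decomposing at the root gives $f=u\varphi(1-y)$. Hence
$$\bigl(1-(1-t)u\bigr)y+(1-t)u\psi(y)=(1-t)(1-u)+t(1-v). \tag{4}$$

**Lemma 4.** Fix $s,\lambda,\theta\ge0$. Let $\varepsilon\to0$, $t=(s+o(1))\psi(\varepsilon)/\varepsilon$, $u=e^{-\lambda\psi(\varepsilon)}$ and $v=e^{-\theta\varepsilon}$. Then $y/\varepsilon$ and $(1-f)/\varepsilon$ both tend to the root $\bar y\ge0$ of $s\bar y+\bar y^\alpha=\lambda+s\theta$. In particular, taking $t=0$,
$$1-\mathbb Ee^{-\lambda\psi(\varepsilon)|T|}=(\lambda^{1/\alpha}+o(1))\,\varepsilon. \tag{5}$$

*Proof.* The left side of (4) is increasing in $y$. Evaluated at $y=x\varepsilon$ and divided by $\psi(\varepsilon)$, it tends to $sx+x^\alpha$. The right side divided by $\psi(\varepsilon)$ tends to $\lambda+s\theta$. Finally, $1-f=y+o(\varepsilon)$. ∎

## 3. Exact equations for the unconditioned tree

Let $I$ be the number of fireproof vertices of $T$. Let $\tau\in[0,1]\cup\{\infty\}$ be the time at which the root burns, and let $\tau_v$ be the time at which $v$ burns in the dynamics on $T^v$ alone. Let $I^t$ be the number of fireproof vertices outside the $t$-cluster of the root. For $z,u\in(0,1]$ and $t\in[0,1]$, put
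$$g(t)=\mathbb E\bigl[z^{|T|}u^{I^t};\tau>t\bigr],\qquad h(t)=\mathbb E\bigl[z^{|T|}u^{I};\tau>t\bigr],$$
$$x(t)=(1-t)g(t)+q\int_0^th(t')\,dt' .$$
These functions are continuous, $g\ge h\ge zu\pi_0$, and $0<x(t)<1$ for $t>0$. Write
$$g_0=g(0)=\mathbb Ez^{|T|},\qquad w_0=g(0)-h(0)=\mathbb E\bigl[z^{|T|}(1-u^I)\bigr].$$

**Proposition 5.** Define
$$G(s)=e^{-ps}\Bigl(g_0-qw_0\int_0^se^{-(q-p)s'}ds'\Bigr),\qquad \kappa(s)=\frac1{z\varphi'\bigl(\varphi^{-1}(G(s)/z)\bigr)}-1 .$$
There is $\Sigma\in(0,\infty)$ such that $\kappa$ is defined and nonnegative on $[0,\Sigma]$, $g(1)=G(\Sigma)$, and
$$w_0e^{-q\Sigma}=(1-u)G(\Sigma),\qquad e^{-\Sigma}=\int_0^\Sigma e^{-s}\kappa(s)\,ds. \tag{6}$$

*Proof.* Consider an edge $e$ from the root to a child $v$. On $\{\tau\ge t\}$, every cluster in (3) that contains the root lies within the root's $t$-cluster. So the vertices of $T^v$ outside that $t$-cluster have the same fate as in $T^v$ alone.

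The branch through $e$ fails to burn the root by time $t$ in exactly two cases:

* $U_e>t$ and $\tau_v>t$, which has weight $(1-t)g(t)$;
* $U_e\le t$, $e$ is not igniting and $\tau_v>U_e$, which has weight $q\int_0^th$.

Hence
$$g=z\varphi(x). \tag{7}$$

Next let $k(dt)=\mathbb E[z^{|T|}u^I;\tau\in dt]=-dh(t)$. On $\{\tau=t\}$ we have $I=I^t$. The root burns at time $t$ when one branch burns it at that time and no other branch has yet done so. For that branch, either $e$ ignites at time $t$ and $\tau_v>t$, or $U_e>t$ and $\tau_v=t$. Thus
$$k(dt)=z\varphi'(x(t))\bigl(pg(t)\,dt+(1-t)k(dt)\bigr). \tag{8}$$

Put $\Delta=1-(1-t)z\varphi'(x)$, so that $\Delta\ge t$. By (7) and the implicit function theorem, $x$ is $C^1$ on $(0,1)$ and $\Delta x'=qh-g$. Together with (8), this gives
$$g'=\frac{z\varphi'(x)}{\Delta}\,(qh-g),\qquad h'=-\frac{z\varphi'(x)}{\Delta}\,pg .$$
Change time by $s(t)=\int_0^tz\varphi'(x)/\Delta$, and put $\Sigma=s(1)$. This is finite, because $s'=-h'/(pg)$ and $g$ is bounded below. With $w=g-h$, the system becomes
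$$\frac{dw}{ds}=-qw,\qquad\frac{dg}{ds}=-pg-qw .$$
So $w=w_0e^{-qs}$ and $g=G(s)$.

On $\{\tau>1\}$ we have $I=I^1+1$, so $h(1)=ug(1)$. This is the first equation in (6). For the second, integrate over $[0,1]$ the identity
$$\frac d{dt}\bigl(te^{-s}\bigr)=e^{-s}s'\Bigl(\frac1{s'}-t\Bigr)=e^{-s}s'\Bigl(\frac1{z\varphi'(x)}-1\Bigr).\qquad∎$$

Call an edge $e$ from a vertex to its child $v$ *hot* if $e$ is igniting or $\tau_v<U_e$. Equivalently, the branch through $e$ would by itself burn the parent. Let $\rho=\rho(p)$ be the probability that $e$ is hot when $T^v$ is a copy of $T$. For $z=u=1$ we have $\rho=1-x(1)$, so
$$\mathbb P(\tau=\infty)=\varphi(1-\rho).$$

**Proposition 6.**

**(a)** Fix $\mu\ge0$ and $\lambda>0$. Let $\varepsilon\to0$, $p/\varepsilon\to c\in[0,\infty)$, $z=e^{-\mu\psi(\varepsilon)}$ and $u=e^{-\lambda\psi(\varepsilon)}$. Then $w_0/\varepsilon\to\omega(\mu,c,\lambda)$.

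**(b)** As $p\to0$, $\rho\sim(\alpha-1)p\log(1/p)$.

*Proof.* (a) By (5), $(1-g_0)/\varepsilon\to\mu^{1/\alpha}$. Since $I\le|T|$, also $w_0=O(\varepsilon)$. Pass to a subsequence along which $w_0/\varepsilon\to\omega\ge0$.

We have $G(\Sigma)\ge z\pi_0$ and $1-u\ge\varepsilon^2/C$. So the first equation in (6) gives $\Sigma=O(\log(1/\varepsilon))$. Also
$$1-G(s)\le C\varepsilon(1+s),\qquad\frac{1-G(s)}\varepsilon\to Y(s):=\mu^{1/\alpha}+cs+\omega(1-e^{-s}).$$
In particular $G\to1$ uniformly on $[0,\Sigma]$.

Put $y(s)=1-\varphi^{-1}(G(s)/z)$. Then $y\sim1-G/z$ uniformly on $[0,\Sigma]$, and
$$\kappa=\frac{1-z+z\psi'(y)}{z(1-\psi'(y))}.$$
Here $1-z=o(\psi'(\varepsilon))$. By concavity of $\psi'$, we get $\kappa(s)\le C(1+s)\psi'(\varepsilon)$. The second equation in (6) therefore forces $\Sigma\to\infty$. By regular variation, $\kappa(s)/\psi'(\varepsilon)\to Y(s)^{\alpha-1}$. Dominated convergence gives
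$$\frac{e^{-\Sigma}}{\psi'(\varepsilon)}\to\int_0^\infty e^{-s}Y(s)^{\alpha-1}ds. \tag{9}$$
Since $p\Sigma\to0$, the first equation in (6) reads $w_0e^{-\Sigma}\sim\lambda\psi(\varepsilon)\sim\lambda\varepsilon\psi'(\varepsilon)/\alpha$. So $\omega$ solves (1). The left side of (1) increases strictly from $0$ to $\infty$, which identifies the limit.

(b) Take $z=u=1$, so that $G(s)=e^{-ps}$ and $\kappa(s)\ge\psi'(1-e^{-ps})$. If $\Sigma\ge2$, integrating over $[1,2]$ in (6) gives $e^{-\Sigma}\ge p/C$. So $\Sigma=O(\log(1/p))$.

The proof of (9) now applies with $\varepsilon=p$ and $Y(s)=s$. It gives $e^{-\Sigma}\sim\Gamma(\alpha)\psi'(p)$, hence $\Sigma\sim(\alpha-1)\log(1/p)$. Finally, $\varphi(1-\rho)=e^{-p\Sigma}$, so $\rho\sim p\Sigma$. ∎

## 4. The subcritical regime

As in [9], we stop at the first fire. Section 7 needs a slightly more general version.

Let $\bar p\in[p,1)$. *Flag* each edge independently with probability $\bar p$, independently of the clocks, in such a way that every igniting edge is flagged. Let $E$ be the event that $T_n$ has a flagged edge and that the first one, $e$, has the root in $\mathcal C_e$. On $E$, let $\mathcal F$ be the ordered forest of subtrees hanging from $\mathcal C_e$, together with their marks (clocks, ignitions and flags).

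Let $Q$ be the law of a forest of $K$ independent marked copies of $T$, where $Q(K=k)=\bar p(1-\bar p)^k$ for $k\ge 0$.

**Lemma 7.** If $\bar p/a_n\to\infty$, then $\mathbb P(E)\to1$ and the total variation distance between the law of $\mathcal F$ and $Q$ tends to $0$.

*Proof.* Fix a marked forest with $K$ trees and $m$ vertices. Let $\zeta$ be the least clock of its flagged edges, or $1$ if there is none. Put $r=n-m$. If $r<2$, the forest cannot arise. Otherwise, by (F1), the patterns with $r$ ordinary vertices and $K$ holes have total weight
$$\frac1{r+K}\binom{r+K}K\mathbb P(S_r=r+K-1)=\frac1r\binom{r+K-1}K\mathbb P(S_r=r+K-1).$$

Such a pattern equals $\mathcal C_e$ exactly when three conditions hold. One of its $r-1$ inner edges is flagged and has a clock $t<\zeta$. The other inner edges have clocks above $t$. The $K$ edges leading to holes are unflagged and have clocks below $t$. The probability of this is
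$$\bar p(1-\bar p)^K\int_0^\zeta(r-1)t^K(1-t)^{r-2}dt.$$
Now $(r-1)\binom{r+K-1}Kt^K(1-t)^{r-2}$ is the $\mathrm{Beta}(K+1,r-1)$ density. So $\mathbb P(E,\mathcal F\in\cdot)$ has the following density with respect to $Q$:
$$\Lambda=\mathbf 1_{r\ge2}\,\frac nr\,\frac{\mathbb P(S_r=r+K-1)}{\mathbb P(S_n=n-1)}\;\mathbb P\bigl(\mathrm{Beta}(K+1,r-1)<\zeta\bigr).$$

Under $Q$ we have $K=O_{\mathbb P}(1/\bar p)=o_{\mathbb P}(1/a_n)$. By (5), $m=o_{\mathbb P}(n)$. By (F2), the factors before the last one tend to $1$ in probability.

Given the unmarked forest, $Q(\zeta\le t)\le m\bar pt$ for $t<1$. So the conditional mean of one minus the last factor is at most $m\bar p(K+1)/r$, which tends to $0$ in probability. Thus $\Lambda\to1$ in $Q$-probability. Since $\int\Lambda\,dQ\le1$, it follows that $\int|\Lambda-1|\,dQ\to0$. ∎

On $E$, the edges joining $\mathcal F$ to $\mathcal C_e$ become fireproof before any fire starts. So the trees of $\mathcal F$ evolve as they would on their own. If $\bar p=p$, all of $\mathcal C_e$ burns, and the fireproof components of $T_n$ are exactly those of $\mathcal F$.

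By Proposition 6(a) with $z=1$, if $\bar p\to0$ and $p/\bar p\to c$, then
$$\mathbb E_Q\,e^{-\lambda\psi(\bar p)I(\mathcal F)}=\frac{\bar p}{\bar p+(1-\bar p)w_0}\to\frac1{1+\omega(0,c,\lambda)}. \tag{10}$$
The limit tends to $1$ as $\lambda\to0$ and to $0$ as $\lambda\to\infty$. It is therefore the Laplace transform of a law on $(0,\infty)$. Taking $\bar p=p$ proves **Theorem 1(i)**. ∎

## 5. The supercritical regime

In this section $np\to\infty$ and $p=O(a_n)$. Put $t_n=1/(np)$, and define $\varepsilon=\varepsilon_n\to0$ by $\psi(\varepsilon)/\varepsilon=t_n$. We have $\psi(a_n)/a_n=1/(na_n)$. So $\varepsilon\gg a_n$ if $p\ll a_n$, and $\varepsilon\asymp a_n$ if $p\asymp a_n$.

For $0<t<1$, define a measure on patterns by
$$\nu_t(P)=(r-1)(1-t)^{r-2}t^{K+1}\pi(P).$$
Take $f$ and $y$ as in (4), and put $d=1-u\varphi'(1-y)$. Differentiating $f=u\varphi((1-t)f+tv)$ gives
$$\nu_t[u^rv^K]=\frac t{1-t}\,(u\,\partial_uf-f)=f\,\frac{t(1-d)}{t+(1-t)d}. \tag{11}$$
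In particular $\nu_t$ is a probability measure.

Take $t=st_n$ with $s>0$ fixed, and $u,v$ as in Lemma 4. Then (11) tends to $s/(s+\alpha\bar y^{\alpha-1})$. This limit is continuous at $\lambda=\theta=0$, where it equals $1$. Hence, under $\nu_{st_n}$,
$$\psi(\varepsilon)\,r\Rightarrow s^{-\alpha/(\alpha-1)}W_1,\qquad K=O_{\mathbb P}(1/\varepsilon). \tag{12}$$

**Lemma 8.** For every $\eta>0$,
$$\lim_{j\to\infty}\limsup_{n\to\infty}\mathbb P\Bigl(\psi(\varepsilon)\sum_{i>j}b_{n,i}>\eta\Bigr)=0.$$

*Proof.* Fix $A\ge1$. Let $E_A$ be the event that both of the following hold:

* every $At_n$-cluster has at most $n/2$ vertices;
* for every $t\ge t_n$, at most $3nt$ clocks are below $t$.

The first condition fails with probability at most $4\,\mathbb E(1-At_n)^{\mathrm{dist}(V,V')}$, where $V,V'$ are independent uniform vertices. The second fails with probability $O(p)$, by Chebyshev's inequality at the times $2^it_n$. Since $na_nt_n$ is bounded below, (F3) gives $\lim_{A\to\infty}\limsup_n\mathbb P(E_A^c)=0$.

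Put $u=e^{-\psi(\varepsilon)}$ and
$$X=\sum_{e\text{ igniting},\ U_e>At_n}\bigl(1-u^{|\mathcal C_e|}\bigr).$$
An occurrence of $P$ at the root is the cluster of an igniting edge with clock in $dt$ with probability $p(r-1)(1-t)^{r-2}t^Kdt$. For any other occurrence there is an extra factor $t$, for the parent edge. On $E_A$, only patterns with $r\le n/2$ and $K\le3nt$ contribute. So Lemma 3 gives
$$\mathbb E[X;E_A]\le Cnp\int_{At_n}^1\nu_t[1-u^r]\,dt .$$

Write $t=st_n$ and take $v=1$. Then (4) gives $y\le\psi(\varepsilon)/t=\varepsilon/s$. Also $1-f\le\psi(\varepsilon)+y$ and $d\le\psi(\varepsilon)+\psi'(y)$. By (11) and Potter's bounds,
$$\nu_t[1-u^r]\le1-f+\frac dt\le\frac{3\varepsilon}s+\frac{\psi'(\varepsilon/s)}{st_n}\le\frac{3\varepsilon}s+Cs^{-1-(\alpha-1)/2}.$$
Since $np=\varepsilon/\psi(\varepsilon)\le C/\varepsilon$, we obtain
$$\mathbb E[X;E_A]\le C\varepsilon\log(C/\varepsilon)+CA^{-(\alpha-1)/2}.$$

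When $X\le1/2$, the fires after time $At_n$ burn at most $2X/\psi(\varepsilon)$ vertices. The expected number of igniting edges with clocks below $At_n$ is at most $A$. Let $n$, then $j$, then $A$ tend to infinity. ∎

**Proof of Theorem 1(iii).** Fix $0<s_1<\dots<s_j$ and put $t^{(i)}=s_it_n$. Choose distinct uniform edges $e_1,\dots,e_j$ of $T_n$ and give them the clocks $t^{(i)}$. Keep the other clocks uniform. By Lemma 3, the probability that the clusters $\mathcal C_{e_i}$ are disjoint and have patterns $P_i$ is at least
$$\frac{n(n-r+j-1)_{j-1}}{(n-1)_j}\;\frac{\mathbb P(S_{n-r}=n-r+j-1-K)}{\mathbb P(S_n=n-1)}\;\prod_i\nu_{t^{(i)}}(P_i).$$
This is a lower bound rather than an identity for two reasons. A cluster at the root has no parent edge to delete. An edge bounding two of the clusters contributes the minimum of the two times, which exceeds their product.

Under $\prod_i\nu_{t^{(i)}}$, (12) gives $r=o_{\mathbb P}(n)$ and $K=o_{\mathbb P}(1/a_n)$. So the prefactor tends to $1$ in probability. As in Lemma 7, the clusters are whp disjoint, and their joint law is within $o(1)$ of $\prod_i\nu_{t^{(i)}}$ in total variation.

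The law of the configuration seen from the first $j$ igniting edges is obtained by weighting this construction by $(n-1)_jp^jq^{\mathcal N}dt^{(1)}\cdots dt^{(j)}$. Here $\mathcal N$ is the number of other clocks below $t^{(j)}$. We have $(n-1)_jp^jt_n^j\to1$ and $q^{\mathcal N}\to e^{-s_j}$ in probability. For large $n$, we also have $\mathbb Eq^{\mathcal N}\le e^{-s_j/2}$.

The density of $(\gamma_1,\dots,\gamma_j)$ is $e^{-s_j}$. So dominated convergence and (12) give the convergence of the first $j$ coordinates.

The sum $\sum_j\gamma_j^{-\alpha/(\alpha-1)}W_j$ runs over a Poisson process. To compute its Laplace exponent, let $y=y(s)$ solve $sy+y^\alpha=\lambda$. Then $ds=-(s+\alpha y^{\alpha-1})\,dy/y$, and the exponent is
$$\int_0^\infty\frac{\alpha y^{\alpha-1}}{s+\alpha y^{\alpha-1}}\,ds=\int_0^{\lambda^{1/\alpha}}\alpha y^{\alpha-2}dy=\frac\alpha{\alpha-1}\lambda^{1-1/\alpha}.$$
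In particular the sum is finite. Lemma 8 upgrades the convergence to $\ell^1$, and the limit of $\psi(\varepsilon)B_n$ follows. ∎

## 6. The critical regime

Let cuts fall on the stable tree as a Poisson process, at rate one per unit length and unit time. Let $X_1,X_2,\dots$ be independent points drawn from the mass measure. Assign a point $x$ to the least $j$, if there is one, such that the path from $x$ to $X_j$ is uncut at time $\gamma_j/c$. Let $\beta_j$ be the mass assigned to $j$.

**Proof of Theorem 1(ii).** We use the sampling argument of Aldous and Pitman [1]. Fix $j$. The first $j$ igniting edges $e_1,\dots,e_j$ are uniform distinct edges. Their clocks, multiplied by $na_n$, converge in law to $(\gamma_i/c)_{i\le j}$. Given these data, the other clocks are independent. Each of them is below $t\le U_{e_j}$ with probability $qt/(1-pU_{e_j})\sim t$.

A mixed moment of order $k$ of $(b_{n,i}/n)_{i\le j}$ is the probability that $k$ independent uniform vertices are burnt by prescribed fires. By (3), a vertex is burnt by the first $e_i$ to which it is joined by a path with no clock below $U_{e_i}$. So this event depends only on the subtree spanned by the $k$ vertices and the $j$ edges, on the times $U_{e_i}$, and on the least clock of each of the boundedly many segments of that subtree.

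By (F3), the rescaled subtree converges in law. The clocks on it converge to the Poisson cuts, and segments of vanishing rescaled length whp carry no relevant clock. Thus all mixed moments converge to those of $(\beta_i)_{i\le j}$. Here $\psi(\varepsilon_n)\asymp1/n$, so Lemma 8 gives convergence in $\ell^1$.

To prove (2), apply Proposition 6(a) with $\varepsilon=a_m$, $p=ca_m$ and $m\to\infty$:
$$\frac1{a_m}\sum_n\mathbb P(|T|=n)\,e^{-\mu n/m}\,\mathbb E\bigl[1-e^{-\lambda I_n/m}\bigr]\to\omega(\mu,c,\lambda).$$
If $n/m\to x$, then $p/a_n\to cx^{1/\alpha}$, so $I_n/m\Rightarrow xD_\alpha(cx^{1/\alpha})$. The expectation is at most $\min(1,\lambda n/m)$. By (F2), Potter's bounds and dominated convergence, the left side tends to the integral in (2).

By uniqueness of Laplace transforms, (2) determines the law of $D_\alpha(c)$ for almost every $c$. That law is continuous in $c$, by a diagonal argument, because $I_n/n\Rightarrow D_\alpha(c)$ along every sequence with $p/a_n\to c$. So it is determined for every $c$. ∎

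## 7. The largest fireproof component

Throughout this section $p\to0$. By Proposition 6(b), we may replace $\rho_*$ by $\rho$ in Theorem 2. Since $\log(1/a_n)\sim\alpha^{-1}\log n$, the hypotheses of parts (i) and (ii) are equivalent to $\rho/a_n\to0$ and $\rho/a_n\to\infty$, respectively.

### 7.1. Proof of Theorem 2(i)

Following Bertoin [2], consider the path from the root to a uniform vertex $V$. By (3), the path is fireproof if none of its edges is igniting and no edge hanging from it is hot. The path has $O_{\mathbb P}(na_n)$ edges, and $pna_n\le Cp/a_n\to0$. So whp none of its edges is igniting.

The vertices after $V$ in depth-first order form the subtrees that hang to the right of the path or from $V$. Shift the outdegree sequence cyclically so that it starts just after $V$. By (F1), the result is an i.i.d. sequence conditioned to have sum $n-1$.

Fix $\delta>0$. By (F2), the first $\lfloor(1-\delta)n\rfloor$ terms have density at most $C_\delta$ with respect to an unconditioned i.i.d. sequence. Except with probability $\delta+o(1)$, these terms encode all the subtrees just described.

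An unconditioned sequence encodes independent copies of $T$. Attach a parent edge to each, and stop at the first tree of size greater than $n$. By Wald's identity, the expected number of hot parent edges is $\rho/\mathbb P(|T|>n)=O(\rho/a_n)$.

So some edge hanging to the right of the path or from $V$ is hot with probability at most $\delta+o(1)$. By mirror symmetry, the same holds on the left. As $\delta$ is arbitrary, $V$ whp lies in the fireproof component of the root. Therefore $\mathbb EL_n/n\to1$. ∎

### 7.2. Components in an unconditioned forest

Take an infinite sequence of independent copies of $T$. List all fireproof components in the depth-first order of their *tops*, the vertices closest to the root. Let $M_1,M_2,\dots$ be their sizes.

**Lemma 9.** The $M_i$ are i.i.d., and
$$\mathbb EM_1\le C\rho/\psi(\rho),\qquad\mathbb P\bigl(M_1\ge1/\psi(\rho)\bigr)\ge\rho/C. \tag{13}$$
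If $x\to\infty$ with $x=O(\log\log(1/p))$, then
$$\mathbb P\bigl(M_1\ge x/\psi(\rho)\bigr)=\rho\,e^{-(1+o(1))x}. \tag{14}$$

*Proof.* **Independence.** Fix a possible position $v$ in the forest, and consider the event that $v$ is the top of the $i$-th component and $M_1,\dots,M_{i-1}$ take given values. If $\tau_v=\infty$, no fire leaves $T^v$. In that case the fates of $v$ and of all vertices outside $T^v$ do not otherwise depend on the marked tree $T^v$. The earlier components do not meet $T^v$.

So the event is the intersection of $\{\tau_v=\infty\}$ with an event determined outside $T^v$. On it, no fire enters $T^v$. Hence, given the earlier sizes, $M_i$ is distributed as the size of the root's component in $T$ conditioned on $\tau=\infty$.

**Exact law.** Put $g_1=\mathbb P(\tau=\infty)=1-\rho+\psi(\rho)$. A pattern at the root is the root's fireproof component exactly when two conditions hold. None of its edges is igniting, and each edge $e$ leading to a hole $v$ satisfies $U_e<\tau_v<\infty$. With $U$ an independent uniform variable, the weight of a hole is therefore
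$$t_*:=q\,\mathbb P(U<\tau<\infty)=1-\rho-qg_1=p(1-\rho)-q\psi(\rho)\le p .$$
So the pattern has probability $\pi(P)q^{r-1}t_*^K$. As the $t_*$-cluster of the root, the same pattern has probability $\pi(P)(1-t_*)^{r-1}t_*^K$. It follows that
$$\mathbb P(M_1=k)=g_1^{-1}e^{-\chi(k-1)}\,\mathbb P(r_{t_*}=k),\qquad e^\chi=\frac{1-t_*}q=1+\psi(\rho)+\frac{p\rho}q. \tag{15}$$
Since $p\ll\rho$ and $\psi(\rho)\ge\rho^2/C$, we have $\chi\sim\psi(\rho)$.

**Estimates.** Using $\chi ke^{-\chi k}\le1-e^{-\chi k}$, $r_{t_*}\le|T|$ and (5), we get the bound on $\mathbb EM_1$.

Now let $k=x/\psi(\rho)$, with $1\le x=O(\log\log(1/p))$. By convexity, $\rho/x\le a_k\le\rho$. So (15) and (F2) give
$$\mathbb P(M_1\ge k)\le Ce^{-\chi k}\,\mathbb P(|T|\ge k)\le C\rho e^{-\chi k}.$$

For the lower bound, note that $t_*a_k/\psi(a_k)\le px\rho/\psi(\rho)\le Cxp/\rho\to0$. Lemma 4 with $\varepsilon=a_k$ and $s=0$ shows that $a_k^{-1}\mathbb E[1-e^{-\lambda r_{t_*}/k}]\to\lambda^{1/\alpha}$ for all $\lambda>0$. Hence $a_k^{-1}\mathbb P(r_{t_*}/k\in\cdot)$ converges vaguely on $(0,\infty)$ to the Lévy measure of the $1/\alpha$-stable subordinator. For each $\eta>0$, this gives
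$$\mathbb P(M_1\ge k)\ge e^{-(1+\eta)\chi k}\,\mathbb P\bigl(k\le r_{t_*}\le(1+\eta)k\bigr)\ge\frac{\rho}{C_\eta x}\,e^{-(1+\eta)\chi k}.$$
As $\chi k\sim x$, the remaining claims follow. ∎

Assume from now on that $\rho/a_n\to\infty$, and put
$$N=\frac{\psi(\rho)}{\psi(\max(p,a_n))}\to\infty.$$
By Potter's bounds,
$$\log N\sim\alpha\log\frac{\rho}{\max(p,a_n)}=O(\log\log(1/p)).$$
Our goal is therefore to show that $\psi(\rho)L_n/\log N\to1$ in probability. Fix $\eta\in(0,1/4)$, and put $k_\pm=(1\pm2\eta)\log N/\psi(\rho)$.

**Lemma 10.** Suppose that a possibly random initial segment of the sequence of trees has $I$ fireproof vertices, and that its largest fireproof component has size $L$.

**(a)** If $\psi(\rho)I/N^{1+\eta}\to0$ in probability, then $L<k_+$ whp.

**(b)** If $\psi(\rho)I/N^{1-\eta}\to\infty$ in probability, then $L\ge k_-$ whp.

*Proof.* Let $j_\pm=\lceil N^{1\pm\eta}/\rho\rceil$. By (14),
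$$j_+\mathbb P(M_1\ge k_+)=N^{-\eta+o(1)},\qquad j_-\mathbb P(M_1\ge k_-)=N^{\eta+o(1)}.$$
So whp $\max_{i\le j_+}M_i<k_+$ and $\max_{i\le j_-}M_i\ge k_-$.

By (13) and the law of large numbers for binomial variables, whp $\psi(\rho)\sum_{i\le j_+}M_i\ge N^{1+\eta}/C$. By (13) and Markov's inequality, $\psi(\rho)\sum_{i\le j_-}M_i=O_{\mathbb P}(N^{1-\eta})$. Thus the segment whp has fewer than $j_+$ components in case (a), and more than $j_-$ in case (b). ∎

### 7.3. Proof of Theorem 2(ii)

By passing to subsequences, we may assume that either $p/a_n\to\infty$ or $p=O(a_n)$.

In the first case, use Lemma 7 with $\bar p=p$. By (10), $\psi(\rho)I(\mathcal F)/N$ converges in law under $Q$ to a variable in $(0,\infty)$. Lemma 10 gives $k_-\le L_n<k_+$ whp, as required.

Assume now that $p=O(a_n)$, so that $N\asymp n\psi(\rho)$.

**Lower bound.** Use Lemma 7 with $\bar p=a_n\log N$. Then $\bar p\to0$, $p/\bar p\to0$ and $n\psi(\bar p)=N^{o(1)}$. By (10), the hypothesis of Lemma 10(b) holds under $Q$. Each fireproof component of $\mathcal F$ lies within one of $T_n$. So $L_n\ge k_-$ whp.

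**Upper bound.** By (5), a forest of $\lceil1/a_n\rceil$ independent trees has $O_{\mathbb P}(n)$ vertices. Lemma 10(a) applies to this forest, and by independence of its trees we conclude that
$$\mathbb P\bigl(L(T)\ge k_+\bigr)=o(a_n). \tag{16}$$
We transfer this to $T_n$ in three steps.

*Step 1: there are few bad vertices.* Fix $\delta>0$. Call a non-root vertex $v$ of $T_n$ *bad* if $|T_n^v|\ge\delta n$ and the dynamics on $T_n\setminus T_n^v$ leaves a fireproof component of size at least $k_+$.

Let $A_r$ be the sum, over patterns with $r$ ordinary vertices and one hole, of $\pi(P)$ times the probability that the dynamics on the ordinary vertices leaves such a component. Replacing the hole by a leaf with a non-igniting edge does not change the fate of any other vertex. So, for $r<n$,
$$q\pi_0A_r\le n\,\mathbb P\bigl(|T|=r+1,\ L(T)\ge k_+\bigr).$$
By (F2) and (16), the expected number of bad vertices is
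$$\sum_{\delta n\le m<n}A_{n-m}\frac{\mathbb P(|T|=m)}{\mathbb P(|T|=n)}\le C_\delta\,n\,\mathbb P\bigl(L(T)\ge k_+\bigr)=o(na_n). \tag{17}$$

*Step 2: there are many large subtrees.* Fix an integer $R\ge2$. Let $H_\delta$ be the event that $T_n$ has $R$ disjoint subtrees $T_n^{v_1},\dots,T_n^{v_R}$, each containing at least $\delta na_n$ vertices $v$ with $|T_n^v|\ge\delta n$. We claim that
$$\lim_{\delta\to0}\liminf_{n\to\infty}\mathbb P(H_\delta)=1. \tag{18}$$

Sample $R$ uniform vertices $V_i$. By (F3), they converge to distinct leaves. So for small $\delta'$, with probability close to $1$, each $V_i$ is at distance more than $3\delta'na_n$ from the subtree spanned by the root and the others. Let $v_i$ be the ancestor of $V_i$ at distance $\lfloor3\delta'na_n\rfloor$. The subtrees $T_n^{v_i}$ are then disjoint.

The limiting height process is continuous. So for small enough $\delta<\delta'$, with probability close to $1$, the $\lceil\delta n\rceil$ vertices following $V_i$ in depth-first order all descend from its ancestor at distance $\lfloor\delta'na_n\rfloor$. Every vertex between that ancestor and $v_i$ then has at least $\delta n$ descendants. This proves (18).

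*Step 3: a large component would create many bad vertices.* Suppose that $H_\delta$ holds and that $T_n$ has a fireproof component $F$ with $|F|\ge k_+/(1-1/R)$. One of the $R$ subtrees contains at most $|F|/R$ vertices of $F$. For every $v$ in that subtree, $F\setminus T_n^v$ is connected and has at least $k_+$ vertices. By (3), it is fireproof in the dynamics on $T_n\setminus T_n^v$.

So there are at least $\delta na_n$ bad vertices. By (17) and Markov's inequality, this has probability $o(1)$. Letting $\delta\to0$ and using (18), we get $L_n<k_+/(1-1/R)$ whp.

Since $R$ and $\eta$ are arbitrary, $\psi(\rho)L_n/\log N\to1$ in probability. Finally, $\log N/\psi(\rho)\le n\log N/N=o(n)$. ∎
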